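\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F_q}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\RS}{\operatorname{RS}_q}
\newcommand{\PGL}{\operatorname{PGL}_2(q)}
\newcommand{\Tr}{\operatorname{Tr}}
\setlist[enumerate]{label=(\arabic*),ref=\arabic*,leftmargin=2.2em}

\title[A short proof by power sums and involutions]{Deep holes of
full-length Reed--Solomon codes: a short proof by power sums and involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reed--Solomon codes, deep holes, lemma of tangents, involutions,
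$o$-polynomials}
\subjclass[2020]{Primary 94B05; Secondary 51E21, 11T71}

\begin{document}
\begin{abstract}
Fan determined the deep holes of interpolation degree $k+m$ for the
full-length Reed--Solomon code $\RS(k)$, over all finite fields when
$3\leqslant m\leqslant7$ and over large fields for every $m\geqslant3$.
We give a short proof of the whole theorem that needs no computer.
Small dimensions are excluded by a power sum whose terms cancel in pairs.
The other dimensions are excluded by counting involutions of the projective
line. Neither argument uses a structure theorem for arcs, a character-sum
estimate or a classification of permutation polynomials. The one outside
theorem we use is that of Caullery and Schmidt on $o$-polynomials, and it
is needed only when $k=2$, $q$ is even and $m\geqslant8$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
For a prime power $q$, the full-length Reed--Solomon code of dimension $k$ is
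\[
 \RS(k):=\{(g(x))_{x\in\F}:g\in\F[X],\ \deg g<k\}.
\]
By interpolation, every word lies within distance $q-k$ of the code.
The words at distance exactly $q-k$ are its \emph{deep holes}.
Each word $u$ lists the values of one polynomial $f_u$ of degree less
than $q$, and we call $f_u$ a deep hole when $u$ is one.

Our aim is a short proof of the following theorem of
Fan~\cite[Theorem~1.1]{Fan}, in which $\log$ is the natural logarithm.

\begin{theorem}[Fan's bounds and classifications]\label{thm:main}
Suppose that $\deg f_u=k+m$, where $m\geqslant3$ and
$2\leqslant k\leqslant q-m-1$. Call $u$ \emph{exceptional} if $k=2$,
$q=2^e$, and for some $A\in\F^\times$ and $b,B,C\in\F$ either
\begin{align}
 f_u&=A(X+b)^6+BX+C &&\text{with $e$ odd, or}\label{eq:segre}\\
 f_u&=AX^{2^r}+BX+C &&\text{with $r\geqslant3$ and $\gcd(r,e)=1$.}
 \label{eq:frob}
\end{align}
\begin{enumerate}
\item\label{it:one} If $\sqrt q\geqslant12(m+1)\log(2m+2)$, then $u$ can be
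a deep hole only when $q$ is even, $k=2$ and $m$ is even.
\item\label{it:two} If $q>16(m+2)^4$, then $u$ is a deep hole exactly when
it is exceptional.
\item\label{it:three} If $m\leqslant7$, then, for every $q$, the word $u$
is a deep hole exactly when it is exceptional.
\end{enumerate}
A word that is not a deep hole satisfies
$\operatorname{dist}(u,\RS(k))\leqslant q-k-1$.
\end{theorem}

We obtain the nonexistence assertions of all three parts together.

\begin{theorem}[Exclusion]\label{thm:exclusion}
In the setting of Theorem~\ref{thm:main}, assume that $m\leqslant7$ or
$q\geqslant49$. If $u$ is a deep hole, then $q$ is even, $k=2$ and $m$ is
even.
\end{theorem}

The problem was posed by Cheng and Murray~\cite{CM}, who conjectured that
every deep hole has degree $k$. Zhuang, Cheng and Li~\cite{ZCL} proved
this over odd prime fields by finite geometry. Kaipa~\cite{Kaipa},
building on Seroussi and Roth~\cite{SR}, settled the range
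$k\geqslant\lfloor(q-1)/2\rfloor$. Fan's proof of Theorem~\ref{thm:main}
uses both results, together with counting estimates, theorems on planar
arcs, classifications of permutation polynomials, and computer
certificates for several hundred parameter pairs. Chen and
Huang~\cite{CH} treated all degrees when $q>19683$.

The closest earlier work is that of Fang~\cite{Fang}, who completed the
proof of the corrected conjecture for $k\geqslant3$ over all fields.
For $k\geqslant3$, Theorem~\ref{thm:exclusion} is a special case of
Fang's result, so what we contribute is the proof. In small dimensions
Fang takes the tangent envelope of an arc in $\mathrm{PG}(k,q)$
(see~\cite{BL}), identifies its restriction to a hyperplane with a
discriminant, and computes its first-order variation. In larger dimensions
Fang fits rational functions to the word on $(k+2)$-sets, attaches a
matching to each fit that fails to extend, bounds the density of these
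failures, and counts independent sets in the matchings. That count applies
for odd $q\geqslant41$. The smaller prime fields come from~\cite{ZCL}, the
fields of orders $9$, $25$ and $27$ are treated separately, and the largest
dimensions come from~\cite{Kaipa}.

We keep Fang's division into two ranges, the formula for the sum of the
omitted values, and the plan of comparing a density bound with a count of
independent sets. Involution graphs also occur in~\cite{CH}, and random
subsets of a conic were applied to normal rational curves by
Kov\'acs~\cite{Kovacs} and Storme~\cite{Storme}. There are two
simplifications. First, the envelope is not needed: summing the square or
the cube of Segre's tangent polynomial over all slopes gives a linear
condition on $f_u$ at once. Second, we count independent sets after
exchanging one point for its image under the involution. This operation is
at most two-to-one, because an involution has at most two fixed points.
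Together with a density bound that takes $m$ into account, it gives one
inequality that is strong enough for every field. We therefore need
neither \cite{ZCL} nor \cite{Kaipa}, and no field requires an argument of
its own.

Section~\ref{sec:criterion} fixes the notation.
Sections~\ref{sec:small} and~\ref{sec:large} treat small and large
dimensions and prove Theorem~\ref{thm:exclusion}.
Section~\ref{sec:two} finds the exceptional words and finishes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} records the limits of
the method.

\section{An agreement criterion from divided differences}
\label{sec:criterion}

For $S\subseteq\F$ put $P_S:=\prod_{x\in S}(X-x)$. For $S\ne\varnothing$
and $g\in\F[X]$, the divided difference
\[
 g[S]:=\sum_{x\in S}\frac{g(x)}{P_S'(x)}
\]
is the coefficient of $X^{|S|-1}$ in the polynomial of degree less than
$|S|$ that interpolates $g$ on $S$. We write $g[x,y]$ for $g[\{x,y\}]$, and
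so on. Directly from the definition,
\begin{equation}\label{eq:delete}
 g[S\setminus\{x\}]=(Xg)[S]-x\,g[S]\qquad(x\in S,\ |S|\geqslant2).
\end{equation}
In particular, $g[x,y]-g[x,z]=(y-z)\,g[x,y,z]$.

\begin{lemma}[Agreement criterion]\label{lem:criterion}
A polynomial $f$ of degree less than $q$ is a deep hole of $\RS(k)$ if and
only if $f[S]\ne0$ for every $(k+1)$-subset $S$ of $\F$.
\end{lemma}
\begin{proof}
The distance from the code is less than $q-k$ exactly when $f$ agrees with
a polynomial of degree less than $k$ on some $(k+1)$-set $S$. Such
agreement on $S$ means that $f[S]=0$.
\end{proof}

We also use the two standard identities
\begin{equation}\label{eq:field}
 \prod_{x\in\F^\times}x=-1,\qquad
 \sum_{x\in\F}g(x)=-[X^{q-1}]g\quad(\deg g<2q-2),
\end{equation}
where $[X^i]g$ is the coefficient of $X^i$ in $g$.

\emph{Throughout Sections~\ref{sec:small} and~\ref{sec:large}, $f$ is a
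deep hole of $\RS(k)$ of degree $k+m$, with $m\geqslant3$ and
$2\leqslant k\leqslant q-m-1$.}

\section{Power sums in small dimensions}\label{sec:small}

\subsection{Projection and the omitted slopes}

Let $A\subseteq\F$ have $k-2$ elements. Put $P:=P_A$ and
$\Omega:=\F\setminus A$, and write
\[
 f=PR+L,\qquad \deg L<k-2.
\]
If a polynomial $\ell$ of degree at most one agreed with $R$ at three
points of $\Omega$, then $P\ell+L$ would agree with $f$ at $k+1$ points.
Hence, for each $x\in\Omega$, the $q-k+1$ slopes $R[x,y]$ with
$y\in\Omega\setminus\{x\}$ are distinct. They omit $k-1$ elements of $\F$.
Let $T_x$ be the monic polynomial of degree $k-1$ whose roots are the
omitted slopes, and let $\tau(x)$ be the sum of these roots.

The first part of the next lemma is a form of Segre's lemma of
tangents~\cite{Segre}. The second is a planar form of Fang's missing-value
identity~\cite{Fang}.

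\begin{lemma}[Tangent polynomials]\label{lem:tangents}
\leavevmode
\begin{enumerate}
\item\label{it:tangents} If $x,y\in\Omega$ are distinct and $s=R[x,y]$,
then $P(x)T_x(s)=-P(y)T_y(s)$.
\item\label{it:tau} There is a polynomial $K$ of degree less than $k-2$
such that $P(x)\tau(x)=f'(x)+K(x)$ for all $x\in\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ run over $\Omega\setminus\{x,y\}$. The first identity in
\eqref{eq:field} gives
\[
 P(x)\,(x-y)\prod_z(x-z)=-1,\qquad T_x(s)\prod_z\bigl(s-R[x,z]\bigr)=-1.
\]
Since $s-R[x,z]=(y-z)R[x,y,z]$, multiplying these yields
\[
 P(x)T_x(s)=\Bigl((x-y)\prod_z(x-z)(y-z)R[x,y,z]\Bigr)^{-1}.
\]
The right side changes sign when $x$ and $y$ are interchanged. This
proves~(\ref{it:tangents}).

The polynomial $(R(Y)-R(x))/(Y-x)$ in $Y$ has degree $m+1<q-1$, so its
values on $\F$ sum to zero. Its value at $x$ is $R'(x)$. The elements of
$\F$ also sum to zero, whence
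\[
 \tau(x)=-\sum_{y\in\Omega\setminus\{x\}}R[x,y]
 =R'(x)+\sum_{a\in A}\frac{R(x)-R(a)}{x-a}.
\]
Multiplying by $P(x)$ gives (\ref{it:tau}), with
$K=-L'-\sum_{a\in A}R(a)P/(X-a)$.
\end{proof}

For $k=2$ the lemma already suffices. The following consequence is
classical, and for odd $q$ it is Segre's argument.

\begin{proposition}[Dimension two]\label{prop:two}
If $k=2$, then $q$ is even, $f'$ is a constant $B$, and $f[x,y]\ne B$ for
all $x\ne y$. In particular, $m$ is even.
\end{proposition}
\begin{proof}
Here $P=1$, $R=f$ and $K=0$. Thus the only slope omitted at $x$ is $f'(x)$,
and Lemma~\ref{lem:tangents}\,(\ref{it:tangents}) reads
\[
 2f[x,y]=f'(x)+f'(y)\qquad(x\ne y).
\]
If $q$ is odd, then $f[x,0,1]=f[x,1]-f[x,0]$ takes a single value on the
$q-2$ points $x\ne0,1$. But it is the value at $x$ of the quotient of $f$
by $X(X-1)$, whose degree $m$ satisfies $0<m<q-2$. This is impossible.
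So $q$ is even and $f'$ is constant on $\F$. As $\deg f'<q$, it is a
constant polynomial, and therefore $\deg f$ is even.
\end{proof}

\subsection{A power sum that cancels in pairs}

Put $j:=2$ if $q$ is even and $j:=3$ if $q$ is odd. In both cases
$(-1)^j=-1$ in $\F$.

\begin{proposition}[Small dimensions]\label{prop:small}
If $k\geqslant3$, then $q\leqslant j(k-1)$.
\end{proposition}
\begin{proof}
Suppose that $\delta:=q-j(k-1)\geqslant1$. For $0\leqslant i\leqslant\delta$
we claim that
\begin{equation}\label{eq:powersum}
 \sum_{x\in\Omega}\ \sum_{s\in\F}
 P(x)^j\,T_x(s)^j\,s^{\delta-i}\bigl(sx-R(x)\bigr)^i=0.
\end{equation}
Indeed, the term indexed by $(x,s)$ vanishes unless $s=R[x,y]$ for a
necessarily unique $y\in\Omega\setminus\{x\}$. In that case
$sx-R(x)=sy-R(y)$, so the terms indexed by $(x,s)$ and $(y,s)$ cancel by
Lemma~\ref{lem:tangents}\,(\ref{it:tangents}).

Put $h:=X^i$. As a polynomial in $s$,
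\[
 T_x(s)^j s^{\delta-i}\bigl(sx-R(x)\bigr)^i
 =h(x)s^q-\bigl(j\tau(x)h(x)+R(x)h'(x)\bigr)s^{q-1}+\cdots.
\]
Summing over $s$ with \eqref{eq:field}, and then substituting
$P\tau=f'+K$ and $PR=f-L$, we turn \eqref{eq:powersum} into
\[
 \sum_{x\in\Omega}\Bigl(P^{j-1}\bigl(jh(f'+K)+h'(f-L)\bigr)\Bigr)(x)=0.
\]
Since $P$ vanishes on $A$, the sum may be taken over all of $\F$. The terms
containing $K$ or $L$ have degree less than $j(k-2)+\delta=q-j$, so they
sum to zero. Hence
\begin{equation}\label{eq:linear}
 \sum_{x\in\F}G(x)\bigl(jh(x)f'(x)+h'(x)f(x)\bigr)=0
\end{equation}
for $G=P_A^{j-1}$ and every $(k-2)$-set $A$.

As $j(k-2)<q$, we can choose $k-2$ disjoint subsets of $\F$ of size $j$.
When $a$ runs over one of them, the powers $(X-a)^{j-1}$ span the
polynomials of degree at most $j-1$. Letting $A$ consist of one point from
each subset, we see that \eqref{eq:linear} holds for every $G$ of degree at
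most $\gamma:=(j-1)(k-2)$.

Let $d:=\deg f$. Take $G=X^c$ and $h=X^i$ with $c+i=q-d$. The summand in
\eqref{eq:linear} then has degree at most $q-1$, and its coefficient of
$X^{q-1}$ is $jd+i$ times the leading coefficient of $f$. Therefore
\[
 jd+i=0\ \text{ in }\F\qquad\text{whenever }\ c+i=q-d,\quad
 0\leqslant c\leqslant\gamma,\quad 0\leqslant i\leqslant\delta.
\]
Now $\gamma,\delta\geqslant1$ and
$1\leqslant q-d<q-k-j+2=\gamma+\delta$. So two consecutive values of $i$
are allowed, and subtracting gives $1=0$, a contradiction.
\end{proof}

\section{Involution obstructions in large dimensions}\label{sec:large}

Write $\PP:=\F\cup\{\infty\}$, and put
\[
 n:=k+3,\qquad N:=\min\{q,\,k+m+2\}.
\]
Note that $N\geqslant n+1$.

\subsection{Poles and flat sets}

Let $C\subseteq\F$ have $k+2$ elements. By \eqref{eq:delete} and
Lemma~\ref{lem:criterion}, $(Xf)[C]-xf[C]\ne0$ for every $x\in C$. Hence
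the \emph{pole}
\[
 \pi(C):=\frac{(Xf)[C]}{f[C]}\in\PP
\]
is well defined, and $\pi(C)\notin C$. Call a set $D\subseteq\F$ with
$|D|\geqslant n$ \emph{flat} if all its $(k+2)$-subsets have the same pole.
If $\sigma\in\PGL$ and $\sigma^2=1$, call a subset of $\PP$
\emph{$\sigma$-free} if it has at most one point in each orbit of $\sigma$.

\begin{lemma}[The map attached to an $n$-set]\label{lem:sigma}
For each nonflat $n$-set $E\subseteq\F$ there is $\sigma_E\in\PGL$ such that
\[
 \sigma_E^2=1,\qquad \pi(E\setminus\{x\})=\sigma_E(x)\quad(x\in E).
\]
The set $E$ is $\sigma_E$-free. If $q$ is odd, then $\sigma_E\ne1$.
\end{lemma}
\begin{proof}
Put $\lambda_i:=(X^if)[E]$. By \eqref{eq:delete},
\[
 \pi(E\setminus\{x\})=\frac{\lambda_1x-\lambda_2}{\lambda_0x-\lambda_1}
 \qquad(x\in E).
\]
The matrix of this fractional linear map is nonsingular, since otherwise
$E$ would be flat. It has trace zero, so its square is scalar, and for odd
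$q$ it is not itself scalar. Finally,
$\sigma_E(x)\notin E\setminus\{x\}$ for $x\in E$, so $E$ is
$\sigma_E$-free.
\end{proof}

\begin{lemma}[Density of nonflat sets]\label{lem:density}
\leavevmode
\begin{enumerate}
\item\label{it:facet} A nonflat set $D$ with $|D|>n$ has at most one flat
subset of size $|D|-1$.
\item\label{it:density} For $n\leqslant i\leqslant N$, the proportion
$\nu_i$ of nonflat sets among the $i$-subsets of $\F$ is at least $i/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $D\setminus\{x\}$ and $D\setminus\{y\}$ are flat, with
$x\ne y$. They share a $(k+2)$-subset, so they have the same pole $z$.
Let $C\subseteq D$ be a $(k+2)$-set containing both $x$ and $y$, and
enlarge it to an $n$-set $E\subseteq D$. Then
$\pi(E\setminus\{x\})=\pi(E\setminus\{y\})=z$. As the map in
Lemma~\ref{lem:sigma} is injective, $E$ must be flat, and so $\pi(C)=z$.
Thus $D$ is flat, which proves~(\ref{it:facet}).

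Next let $D$ be flat with pole $z$. Put $g:=f$ if $z=\infty$, and
$g:=(X-z)f$ otherwise. Then $g[C]=0$ for all $(k+2)$-subsets $C$ of $D$.
So the polynomial of degree at most $k$ interpolating $g$ at $k+1$ points
of $D$ agrees with $g$ on all of $D$, and hence $|D|\leqslant\deg g$.
If $z=\infty$, this gives $|D|\leqslant k+m<N$. Otherwise
$|D|\leqslant k+m+1$ and $z\notin D$, so again $|D|<N$. Therefore
$\nu_N=1$.

By (\ref{it:facet}), deleting a random point from a random $(i+1)$-set
gives $\nu_i\geqslant\frac{i}{i+1}\nu_{i+1}$ for $n\leqslant i<N$. These
inequalities telescope to~(\ref{it:density}).
\end{proof}

\begin{corollary}[The largest dimensions]\label{cor:high}
We have $q\geqslant2n-3$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:density}, some $(n+1)$-set has two nonflat $n$-subsets,
say $C\cup\{y\}$ and $C\cup\{y'\}$. Their maps send the distinct points $y$
and $y'$, respectively, to the same point $\pi(C)$. So one of them is not
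the identity. It has at most two fixed points, hence at most $(q+3)/2$
orbits on $\PP$, and its $n$-set has at most one point in each orbit.
\end{proof}

\subsection{Two counts of free sets in odd characteristic}

In this subsection $q$ is odd. For an $n$-set $E\subseteq\PP$, let $U(E)$
be the number of involutions $\sigma\in\PGL$ for which $E$ is
$\sigma$-free. Let $\overline U$ be the mean of $U(E)$ over the
$n$-subsets of $\F$.

\begin{lemma}[Exchanging one point]\label{lem:lower}
We have $\overline U\geqslant\binom n2/N$.
\end{lemma}
\begin{proof}
Consider the pairs $(E,y)$ in which $E\subseteq\F$ is a nonflat $n$-set,
$y\in E$, and $z:=\sigma_E(y)\ne\infty$. By Lemma~\ref{lem:density}, their
number is at least $(n-1)\frac nN\binom qn$. Send each such pair to
\[
 (E^*,\sigma),\qquad E^*:=(E\setminus\{y\})\cup\{z\},\quad\sigma:=\sigma_E.
\]
Since $y$ is replaced by a point of its own orbit, $E^*$ is a $\sigma$-free
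$n$-subset of $\F$.

The pair $(E,y)$ can be recovered from $(E^*,\sigma)$ and $z$. Moreover,
\[
 \pi(E^*\setminus\{z\})=\pi(E\setminus\{y\})=z.
\]
So $z$ is a fixed point of the map $x\mapsto\pi(E^*\setminus\{x\})$ on
$E^*$. By Lemma~\ref{lem:sigma}, this map is constant or is the restriction
of an involution, so it has at most two fixed points. Each $(E^*,\sigma)$
therefore arises at most twice, and
$2\overline U\binom qn\geqslant(n-1)\frac nN\binom qn$.
\end{proof}

\begin{lemma}[The exact mean]\label{lem:mean}
We have
\begin{equation}\label{eq:mean}
 \overline U=\Bigl(q(q+3-2n)+\binom n2\Bigr)
 \prod_{i=0}^{n-3}\frac{q-1-2i}{q-1-i}.
\end{equation}
\end{lemma}
\begin{proof}
The function $U$ is invariant under $\PGL$, which is transitive on $\PP$.
So its mean over the $n$-sets avoiding a given point does not depend on
that point, and equals its mean over all $n$-subsets of $\PP$.

There are $q^2$ involutions in $\PGL$. Of these, $q(q+1)/2$ fix two points
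of $\PP$ and the others fix none. Each defines a perfect matching of $\PP$,
if we match the two fixed points with each other when they exist. Put
$\Pi:=\prod_{i=0}^{n-3}(q-1-2i)$. The number of ordered $n$-tuples of
distinct points containing no matched pair is $(q+1)(q+3-2n)\Pi$, and all
these tuples are free. The only other free tuples are those containing both
fixed points, and there are $n(n-1)\Pi$ of them when fixed points exist.
The total over all involutions is thus
\[
 q^2(q+1)(q+3-2n)\Pi+\frac{q(q+1)}2\,n(n-1)\Pi.
\]
Dividing by $(q+1)q\cdots(q+2-n)$ gives \eqref{eq:mean}.
\end{proof}

\subsection{Comparison of the two counts}

For fixed $n$, every factor in \eqref{eq:mean} is positive and
nondecreasing as a function of the real variable $q\geqslant2n-3$.
For $n\geqslant10$, the value of \eqref{eq:mean} at $q=3n-12$ is
$c_n\rho_n$, where
\[
 c_n:=3(n-4)(n-9)+\binom n2,\qquad
 \rho_n:=\frac{(2n-11)!}{(n-9)!!\,(3n-14)!!}.
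\]
Here $a!!=a(a-2)(a-4)\cdots$, the last factor being $1$ or $2$.

\begin{lemma}[A bound for the mean]\label{lem:numbers}
We have $c_n\rho_n<4.01$ for all $n\geqslant10$. The first values are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
 n&10&11&12&13&14&15&16\\\hline
 c_n&63&97&138&186&241&303&372\\
 \rho_n&\frac9{256}&\frac{128}{4199}&\frac{13}{512}&\frac{768}{37145}
 &\frac{17}{1024}&\frac{4096}{310155}&\frac{171}{16384}\\
 c_n\rho_n<&2.22&2.96&3.51&3.85&4.01&4.01&3.89
\end{array}
\]
\end{lemma}
\begin{proof}
The table follows from $\rho_{10}$, $\rho_{11}$ and the recurrence
\[
 \frac{\rho_{n+2}}{\rho_n}
 =\frac23\cdot\frac{(2n-10)(2n-9)(2n-7)}{(n-7)(3n-10)(3n-8)}.
\]
In the last fraction, the denominator exceeds the numerator by
$n(n-1)(n-12)+70$. Also
\[
 3c_n-2c_{n+2}=\tfrac12(n-15)(7n-30)+13.
\]
For $n\geqslant15$ we thus have $\rho_{n+2}<\frac23\rho_n$ and
$c_{n+2}<\frac32c_n$, so $c_{n+2}\rho_{n+2}<c_n\rho_n$.
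\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exclusion}]
Let $f=f_u$ be a deep hole. In view of Proposition~\ref{prop:two}, it is
enough to exclude $k\geqslant3$. In that case Corollary~\ref{cor:high} and
Proposition~\ref{prop:small} give $2k+3\leqslant q\leqslant j(k-1)$. Hence
$j=3$, so $q$ is odd and
\[
 2n-3\leqslant q\leqslant3n-12.
\]
As $15$ is not a prime power, $n\geqslant10$. Lemmas~\ref{lem:lower}
and~\ref{lem:mean} now yield
\begin{equation}\label{eq:compare}
 \frac1N\binom n2\leqslant\overline U\leqslant c_n\rho_n.
\end{equation}
If $m\leqslant7$, then $N\leqslant n+6$. The left side of
\eqref{eq:compare} is then at least $45/16$, $55/17$ and $11/3$ for
$n=10$, $11$ and $12$, respectively, and at least $78/19>4.1$ for
$n\geqslant13$. If $q\geqslant49$, then $n\geqslant21$ and
$N\leqslant3n-12$, so the left side is at least $210/51>4.1$. Each case
contradicts Lemma~\ref{lem:numbers}.
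\end{proof}

\section{Exact classification when \texorpdfstring{$k=2$}{k=2}}
\label{sec:two}

Let $q=2^e$ and $k=2$. Replacing $f$ by $Af(X+b)+BX+C$, with $A\ne0$, does
not affect whether it is a deep hole. We examine two kinds of polynomial.
The first includes Segre's classical $o$-polynomial $X^6$.

\begin{lemma}[Polynomials with a sextic term]\label{lem:sextic}
Let $f=\alpha X^8+X^6+cX^2$ have degree less than $q$. Then $f$ is a deep
hole if and only if $e$ is odd and $\alpha=c=0$.
\end{lemma}
\begin{proof}
Every triple of distinct points can be written as $\{w,w+x,w+y\}$, with $x$
and $y$ distinct and nonzero. Put $H_i:=(x^{i+1}+y^{i+1})/(x+y)$ and
$\varepsilon:=H_2=x^2+xy+y^2$. We have
\begin{gather*}
 f(X+w)=\alpha X^8+X^6+w^2X^4+(w^4+c)X^2+f(w),\\
 X^{i+2}[0,x,y]=H_i,\qquad
 H_4=\varepsilon^2+\varepsilon(x+y)^2+(x+y)^4.
\end{gather*}
It follows that
\[
 f[w,w+x,w+y]=v^2+\varepsilon v+\varepsilon^2+\alpha H_6+c,
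 \qquad v:=(w+x+y)^2.
\]
For fixed $x$ and $y$, the element $v$ takes every value in $\F$.

If $e$ is even, we can choose $x$ and $y$ with $\varepsilon=0$. The
expression then vanishes for some $v$, so $f$ is not a deep hole.

If $e$ is odd, then $\varepsilon$ is never zero and $\Tr(1)=1$, where $\Tr$
is the trace to $\mathbb F_2$. So $f$ is a deep hole exactly when
\[
 \Tr\bigl((\alpha H_6+c)/\varepsilon^2\bigr)=0
 \qquad\text{for all distinct nonzero }x,y.
\]
This holds if $\alpha=c=0$. Conversely, if it holds, then scaling $x$ and
$y$ by $\sqrt\mu$ gives
\[
 \Tr\bigl(\alpha H_6\varepsilon^{-2}\mu+c\,\varepsilon^{-2}\mu^{-2}\bigr)=0
 \qquad(\mu\in\F^\times).
\]
Since $e\geqslant3$, the $2e$ characters $\mu\mapsto\mu^{\pm2^i}$
$(0\leqslant i<e)$ of $\F^\times$ are distinct, hence linearly independent.
Thus $c=0$ and $\alpha H_6=0$. If $\alpha\ne0$, then $q>8$, and we can
choose $x^7\ne y^7$, so that $H_6\ne0$. Therefore $\alpha=0$.
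\end{proof}

The next lemma is due to Payne~\cite{Payne}; see also Hou~\cite{Hou}.
We include a proof by Hermite's power-sum criterion.

\begin{lemma}[Additive polynomials]\label{lem:additive}
Let $f=\sum_{r=1}^{e-1}b_rX^{2^r}$ have degree at least $8$. Then $f$ is a
deep hole if and only if $f=b_rX^{2^r}$ for some $r$ with $\gcd(r,e)=1$.
\end{lemma}
\begin{proof}
If $\gcd(r,e)=1$, then $\gcd(2^r-1,q-1)=1$. The slopes $(x+y)^{2^r-1}$ of
$X^{2^r}$ at each fixed $x$ are then distinct, so $X^{2^r}$ is a deep hole.

Conversely, let $f$ be a deep hole. As $f'=0$,
Proposition~\ref{prop:two} shows that the distinct slopes $f(x)/x$ are
nonzero, so they permute $\F^\times$. Form the directed graph on
$\mathbb Z/e\mathbb Z$ with an arc $i\to i+r$ whenever $b_r\ne0$. Let
$I\subseteq\{0,\dots,e-1\}$ be the vertex set of a shortest directed cycle.
By minimality, the arcs of this cycle are the only arcs inside $I$. With
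$M:=\sum_{i\in I}2^i$, we have
\[
 \sum_{x\ne0}x^M=\sum_{x\ne0}\Bigl(\frac{f(x)}x\Bigr)^M
 =\sum_{x\ne0}\ \prod_{i\in I}\ \sum_r b_r^{2^i}x^{2^{i+r}-2^i}.
\]
After expansion, a choice $(r_i)_{i\in I}$ survives the sum over $x$ only if
\[
 \sum_{i\in I}2^{i+r_i}\equiv M\pmod{q-1}.
\]
Any cyclic carry would leave fewer than $|I|$ nonzero binary digits. So
this congruence says that $i\mapsto i+r_i$ permutes $I$ modulo $e$. Exactly
one choice along arcs does so, and the sum is therefore nonzero. This
forces $M=q-1$, so $I$ is the whole vertex set. The graph is then a single
cycle. Hence only one $b_r$ is nonzero, and $r$ generates
$\mathbb Z/e\mathbb Z$.
\end{proof}

For even $m\geqslant8$ we use the following published theorem, as Fan does.

\begin{theorem}[{Caullery--Schmidt~\cite[Theorem~1.2]{CS}}]\label{thm:CS}
Let $q$ be even, and let $g$ be an $o$-polynomial of $\F$, that is, a
permutation polynomial with $g(0)=0$ and $g(1)=1$ whose graph has no three
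collinear points. If $\deg g<\frac12q^{1/4}$, then for some $b\in\F$ the
polynomial $(g(X+b)+g(b))/(g(1+b)+g(b))$ equals $X^6$ or $X^{2^r}$ with
$r\geqslant1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion holds because every word is within distance $q-k$ of the
code. The hypotheses of (\ref{it:one}) and (\ref{it:two}) both imply
$q\geqslant49$, so Theorem~\ref{thm:exclusion} applies in all three parts.
It proves~(\ref{it:one}). Exceptional words are deep holes by
Lemmas~\ref{lem:sextic} and~\ref{lem:additive}. It remains to show that a
deep hole $f$ as in (\ref{it:two}) or (\ref{it:three}) is exceptional. We
know that $q=2^e$, $k=2$ and $m$ is even. By Proposition~\ref{prop:two},
after subtracting $f(0)+f'(0)X$ we may assume that $f(0)=0$, that $f$ has
only terms of even degree, and that $f$ is injective.

Let $m\leqslant7$, so that $f$ has degree $6$ or $8$. If $f$ has no term in
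$X^6$, then Lemma~\ref{lem:additive} gives \eqref{eq:frob} with $r=3$.
Otherwise, scale $f$ to $\alpha X^8+X^6+\beta X^4+cX^2$. The translation
$X\mapsto X+\sqrt\beta$ removes the term in $X^4$, and
Lemma~\ref{lem:sextic} gives \eqref{eq:segre}. This
proves~(\ref{it:three}).

Finally, let $m\geqslant8$ and $q>16(m+2)^4$. Then $f/f(1)$ is an
$o$-polynomial of degree $m+2<\frac12q^{1/4}$. By Theorem~\ref{thm:CS}, $f$
is a scalar multiple of some $X^{2^r}$, and Lemma~\ref{lem:additive} gives
\eqref{eq:frob}. Together with (\ref{it:three}), this
proves~(\ref{it:two}).
\end{proof}

\section{Consequences and limitations}\label{sec:conclusion}

Theorem~\ref{thm:exclusion} replaces the field-size bound in
Theorem~\ref{thm:main}\,(\ref{it:one}) by $q\geqslant49$, uniformly in $m$.
Its hypothesis is used only to contradict \eqref{eq:compare}, and so it is
unnecessary when $q$ is even. The table in Lemma~\ref{lem:numbers} is the
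only numerical work in the proof.

The argument does not recover all of Fang's theorem. For example, when
$(q,k)=(27,10)$ and $m\geqslant9$, both inequalities in \eqref{eq:compare}
hold, and we obtain no contradiction. We have also not reproved
Theorem~\ref{thm:CS}. For $k=2$ and even $q$,
Theorem~\ref{thm:main}\,(\ref{it:two}) is essentially that theorem in the
language of codes, and removing the degree restriction there would amount
to classifying hyperovals.

\begin{thebibliography}{99}

\bibitem{BL}
S.~Ball and M.~Lavrauw, \emph{Arcs in finite projective spaces},
EMS Surv. Math. Sci. \textbf{6} (2019), 133--172.

\bibitem{CS}
F.~Caullery and K.-U.~Schmidt, \emph{On the classification of hyperovals},
Adv. Math. \textbf{283} (2015), 195--203.

\bibitem{CH}
B.~Chen and J.~Huang, \emph{Deep holes of full-length Reed--Solomon codes},
preprint (2026), arXiv:2610.29429.

\bibitem{CM}
Q.~Cheng and E.~Murray, \emph{On deciding deep holes of Reed--Solomon
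codes}, Theory and Applications of Models of Computation, Lecture Notes in
Comput. Sci., vol.~4484, Springer, 2007, pp.~296--305.

\bibitem{Fan}
X.~Fan, \emph{Deep holes of full-length Reed--Solomon codes: uniform bounds
and exact classifications}, preprint (2026), arXiv:2610.31460.

\bibitem{Fang}
W.~Fang, \emph{The Cheng--Murray conjecture on deep holes of full-length
Reed--Solomon codes}, preprint (2026), arXiv:2610.31531.

\bibitem{Hou}
X.-D.~Hou, \emph{Solution to a problem of S.~Payne},
Proc. Amer. Math. Soc. \textbf{132} (2004), 1--6.

\bibitem{Kaipa}
K.~Kaipa, \emph{Deep holes and MDS extensions of Reed--Solomon codes},
IEEE Trans. Inform. Theory \textbf{63} (2017), 4940--4948.

\bibitem{Kovacs}
S.~J.~Kov\'acs, \emph{Small saturated sets in finite projective planes},
Rend. Mat. Appl. (7) \textbf{12} (1992), 157--164.

\bibitem{Payne}
S.~E.~Payne, \emph{A complete determination of translation ovoids in finite
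Desarguian planes}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur.
(8) \textbf{51} (1971), 328--331.

\bibitem{Segre}
B.~Segre, \emph{Ovals in a finite projective plane},
Canad. J. Math. \textbf{7} (1955), 414--416.

\bibitem{SR}
G.~Seroussi and R.~M.~Roth, \emph{On MDS extensions of generalized
Reed--Solomon codes}, IEEE Trans. Inform. Theory \textbf{32} (1986),
349--354.

\bibitem{Storme}
L.~Storme, \emph{Completeness of normal rational curves},
J. Algebraic Combin. \textbf{1} (1992), 197--202.

\bibitem{ZCL}
J.~Zhuang, Q.~Cheng and J.~Li, \emph{On determining deep holes of
generalized Reed--Solomon codes}, IEEE Trans. Inform. Theory \textbf{62}
(2016), 199--207.

\end{thebibliography}
\end{document}
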